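# A short proof of Moonen's theorem on ordinary Barsotti-Tate groups of PEL type

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Let $k$ be an algebraically closed field of characteristic $p>0$. The Barsotti-Tate group of an ordinary abelian variety over $k$ can be recognized from its isogeny class, and also from its $p$-kernel. A moduli space of PEL type need not have any points that are ordinary in this sense. Moonen [12] attached to the discrete invariants of such a moduli problem an explicit Barsotti-Tate group with endomorphisms and polarization, and proved that it can be recognized in the same two ways. His Serre-Tate theory rests on this result. The purpose of this note is to prove it by elementary semilinear algebra.

**0.2.** *The theorem.* Let $p>2$. Let $\mathcal O$ be a maximal order in a product of matrix algebras over finite unramified extensions of $\mathbb Q_p$, equipped with an involution $*$, and let $\epsilon=\pm1$. A BT (Barsotti-Tate group) with $(\mathcal O,*,\epsilon)$-structure is a triple $\underline X=(X,\iota,\lambda)$. Here $\iota$ is an action of $\mathcal O$ on $X$, and $\lambda$ is an $\epsilon$-symmetric isomorphism of $X$ with its dual that induces $*$ on $\mathcal O$. Every $k$-point of a PEL moduli space with good reduction gives such a triple. Its type $(d,\mathfrak f,\delta)$, and the standard ordinary object of that type, are recalled in 1.1 and 2.1.

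**Theorem** (Moonen [12], 0.3, 1.3.7 and 3.2.7). — *Let $\underline X$ be a BT with $(\mathcal O,*,\epsilon)$-structure over $k$, and let $\underline X^{\rm ord}$ be the standard ordinary object of the same type. The following conditions are equivalent:*

- (a) *$\underline X$ is isogenous to $\underline X^{\rm ord}$;*
- (b) *$\underline X[p]$ is isomorphic to $\underline X^{\rm ord}[p]$;*
- (c) *$\underline X$ is isomorphic to $\underline X^{\rm ord}$.*

*In* (a) *and* (b) *it suffices that the isogeny, or the isomorphism, is $\mathcal O$-linear. The isomorphism in* (c) *also respects the polarizations. For BT with only an $\mathcal O$-structure the same equivalences hold for every prime $p$.*

**0.3.** *Earlier proofs.* Moonen argues by induction on the number of slopes. Starting from (a), he uses Mazur's inequality, its refinement in [15], and Katz's Hodge-Newton decomposition [6]. Starting from (b), he lifts a subobject of the $p$-kernel by solving a nonlinear matrix equation. For polarized objects he also uses the classification of $p$-kernels in [11].

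Wortmann [18] extended the theorem to connected reductive groups. His proof of (a) ⇒ (c), which is reproduced in [17], §2, uses Kottwitz's classification of isocrystals and the Hodge-Newton decomposition of affine Deligne-Lusztig sets. In that language (b) ⇒ (c) belongs to the theory of fundamental elements of affine Weyl groups [4], [13], which generalizes Oort's theorem on minimal $p$-divisible groups [14]. He and Nie [5] compare the corresponding strata at parahoric level by means of $\sigma$-straight elements. Bijakowski and Hernandez [1] allow $\mathcal O$ to be ramified, and use a Hodge-Newton decomposition and Hasse invariants. These works treat situations that we do not consider.

**0.4.** *The method.* We use none of these tools. Without polarization, the standard object is a sum of objects of height one, described by an increasing sequence of functions with values in $\{0,1\}$. Solving one cyclic system of equations in $k$ shows that a Dieudonné module is standard as soon as its reduction modulo $p$ has a filtration with the standard graded pieces. Under (b) such a filtration is given. Under (a) it comes from a flag in the isocrystal, and a counting argument identifies the graded pieces. Polarizations are then handled by Lang's theorem.

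Several ingredients have precedents. The map $D_\alpha$ of 1.2.1 is a form of the usual two-term complex for Hom and Ext, as in [3], written along a word in $F$ and $V^{-1}$, as in [14]. Intersecting a lattice with a flag is the Iwasawa decomposition step of Kottwitz [8]. The count is the extreme case of Ryser's theory of matrices of zeros and ones [16]. Lang's theorem for a Levi subgroup is also the last step in [18], and the reduction to a plane in Case D is taken from [12].

**0.5.** *Notation and prerequisites.* We write $W=W(k)$, with Frobenius $\sigma$, and use contravariant Dieudonné theory [2]. In §2 we need Lang's theorem in the following form.

(L) *If $H$ is a smooth affine group scheme over $\mathbb Z_p$ with connected special fibre, then every element of $H(W)$ equals $g^{-1}\sigma(g)$ for some $g\in H(W)$.*

Modulo $p$ this is [9]. One lifts a solution step by step, using that $\sigma-1$ is surjective on $\operatorname{Lie}(H)\otimes k$. For $H=\mathrm{GL}_n$, statement (L) says that a $\sigma$-linear bijection of a free $W$-module of finite rank fixes a basis.

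## §1. Barsotti-Tate groups with endomorphisms

### 1.1. Objects of height one

**1.1.1.** *Situation.* — In this section $p$ is arbitrary. After passing to the factors of $\mathcal O$ and applying Morita equivalence, we may assume that $\mathcal O=W(\mathbb F_{p^m})$. Put $\mathcal I=\operatorname{Hom}(\mathcal O,W)$. The map $i\mapsto i+1:=\sigma\circ i$ permutes the $m$ elements of $\mathcal I$ cyclically.

By a *module* we mean a $W$-module $P=\bigoplus_{i\in\mathcal I}P_i$ with $\sigma$-linear maps $F\colon P_i\to P_{i+1}$ and $\sigma^{-1}$-linear maps $V\colon P_{i+1}\to P_i$ such that $FV=VF=p$. Submodules and homomorphisms are to respect all of this structure. A *lattice* is a module that is free of finite rank over $W$.

BT with $\mathcal O$-structure correspond to lattices $M$. The $p$-kernel corresponds to $M/pM$, and the isogeny class to $M[1/p]$. The *type* of $M$ is the pair $(d,\mathfrak f)$, where the *height* $d$ is the common rank of the $M_i$, and
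$$\mathfrak f(i)=\dim_k\operatorname{Ker}(F\mid M_i/pM_i)=\operatorname{length}(M_{i+1}/FM_i).$$
By the second expression, $\mathfrak f$ is additive in short exact sequences of lattices.

**1.1.2.** For a function $\alpha\colon\mathcal I\to\{0,1\}$, let $E_\alpha$ be the lattice with basis $(e_i)_{i\in\mathcal I}$ and
$$Fe_i=p^{\alpha(i)}e_{i+1},\qquad Ve_{i+1}=p^{1-\alpha(i)}e_i .$$
Put $\bar E_\alpha=E_\alpha/pE_\alpha$ and $|\alpha|=\sum_i\alpha(i)$. Call $\alpha$ and $\beta$ *comparable* if $\alpha\le\beta$ or $\beta\le\alpha$ as functions on $\mathcal I$.

Given a type $(d,\mathfrak f)$, define $\alpha_1\le\dots\le\alpha_d$ by the rule that $\alpha_j(i)=1$ exactly when $j>d-\mathfrak f(i)$. The *standard ordinary lattice* of this type ([12], 1.2.3) is
$$M^{\rm ord}(d,\mathfrak f)=E_{\alpha_1}\oplus\dots\oplus E_{\alpha_d}.$$
We write $e_{i,j}$ for the basis vectors of the $j$th summand.

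**1.1.3. Lemma.** — *If $M$ is a lattice of type $(1,\beta)$, then $M/pM\cong\bar E_\beta$. The integer $|\beta|$ depends only on $M[1/p]$.*

*Proof.* The maps $\theta=p^{-\beta(i)}F\colon M_i\to M_{i+1}$ are $\sigma$-linear bijections. Hence $F^m=p^{|\beta|}\theta^m$ raises valuations on the line $M_i[1/p]$ by exactly $|\beta|$, which proves the second assertion.

On the line $M_i/pM_i$ the map $\theta^m$ has the form $t\mapsto ct^{p^m}$ with $c\neq0$, so it fixes a nonzero vector $x$. The basis $x,\theta x,\dots,\theta^{m-1}x$ identifies $M/pM$ with $\bar E_\beta$. ∎

### 1.2. Lifting homomorphisms

**1.2.1.** Fix $\alpha\colon\mathcal I\to\{0,1\}$. For a module $P$, consider the $\mathbb Z_p$-linear map
$$D_\alpha\colon P\longrightarrow\bigoplus_{i\in\mathcal I}P_{i+1-\alpha(i)},\qquad (D_\alpha x)_i=\begin{cases}x_{i+1}-Fx_i&\text{if }\alpha(i)=0,\\ x_i-Vx_{i+1}&\text{if }\alpha(i)=1.\end{cases}$$
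Of the two relations between $e_i$ and $e_{i+1}$ in 1.1.2, the one with coefficient $1$ implies the other, because $FV=VF=p$. Therefore $u\mapsto(u(e_i))_i$ identifies $\operatorname{Hom}(E_\alpha,P)$ with $\operatorname{Ker}(D_\alpha)$. We say that $P$ is *$\alpha$-acyclic* if $D_\alpha$ is surjective.

**1.2.2. Lemma.** — *Let $0\to P'\to P\to P''\to0$ be an exact sequence of modules, and let $M$ be a lattice.*

(i) *If $P'$ is $\alpha$-acyclic, then every homomorphism $E_\alpha\to P''$ lifts to $P$.*

(ii) *If $P'$ and $P''$ are $\alpha$-acyclic, then so is $P$.*

(iii) *If $M/pM$ is $\alpha$-acyclic, then so is $M$.*

*Proof.* The source and target of $D_\alpha$ are exact functors of $P$, so (i) and (ii) follow from the snake lemma. For (iii), given $y_0$ in the target, write successively $y_n=D_\alpha x^{(n)}+py_{n+1}$. Then $y_0=D_\alpha\big(\sum_n p^nx^{(n)}\big)$. ∎

**1.2.3. Lemma.** — *If $\alpha$ and $\beta$ are comparable, then $\bar E_\beta$ is $\alpha$-acyclic.*

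*Proof.* Write $x_i=t_ie_i$ with $t_i\in k$. Given constants $c_i\in k$, we have to solve a system with one equation for each $i$:

| $(\alpha(i),\beta(i))$ | $(0,0)$ | $(1,1)$ | $(0,1)$ | $(1,0)$ |
|---|---|---|---|---|
| equation | $t_{i+1}-t_i^p=c_i$ | $t_i-t_{i+1}^{1/p}=c_i$ | $t_{i+1}=c_i$ | $t_i=c_i$ |

The first two kinds can be written as $t_{i+1}=t_i^p+\text{const}$, and can be solved for either variable. If $\alpha=\beta$, going once around $\mathcal I$ leaves a single equation $t=t^{p^m}+\text{const}$, which has a root in $k$.

If $\alpha\ne\beta$, comparability means that exactly one of the last two kinds occurs. If it is $(0,1)$, start at such an equation and solve forwards around $\mathcal I$. If it is $(1,0)$, start at such an equation and solve backwards. In either case each variable is assigned once and each equation is satisfied. ∎

**1.2.4. Proposition.** — *Let $M$ be a lattice. Suppose that $M/pM$ has a filtration by submodules with successive quotients $\bar E_{\beta_1},\dots,\bar E_{\beta_d}$, where the $\beta_j$ are pairwise comparable. Then $M\cong E_{\beta_1}\oplus\dots\oplus E_{\beta_d}$.*

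*Proof.* Let $pM=M^0\subset M^1\subset\dots\subset M^d=M$ be the inverse image of the filtration. Fix $j$. By 1.2.3, all quotients $M^l/M^{l-1}$ are $\beta_j$-acyclic. By (ii) and (iii) of 1.2.2, the same then holds in turn for $M/pM$, for $M^0\cong M$, and for $M^{j-1}$. By (i), the surjection $E_{\beta_j}\to M^j/M^{j-1}$ lifts to a homomorphism $u_j\colon E_{\beta_j}\to M^j$.

The sum of the $u_j$ is surjective modulo $p$, hence surjective. Its source and target both have rank $md$, so it is an isomorphism. ∎

### 1.3. The theorem without polarization

**1.3.1. Theorem.** — *Let $M$ be a lattice of type $(d,\mathfrak f)$, and put $M^{\rm ord}=M^{\rm ord}(d,\mathfrak f)$. The following are equivalent:*

- (a) $M[1/p]\cong M^{\rm ord}[1/p]$;
- (b) $M/pM\cong M^{\rm ord}/pM^{\rm ord}$;
- (c) $M\cong M^{\rm ord}$.

*Proof.* Clearly (c) implies (a) and (b). Since the $\alpha_j$ are pairwise comparable, (b) implies (c) by 1.2.4.

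Assume (a). Identify $M[1/p]$ with $\bigoplus_j E_{\alpha_j}[1/p]$, and put
$$Q^j=M\cap\bigoplus_{l\le j}E_{\alpha_l}[1/p].$$
Then $Q^j/Q^{j-1}$ is a lattice in $E_{\alpha_j}[1/p]$, say of type $(1,\beta_j)$. We have $|\beta_j|=|\alpha_j|$ by 1.1.3, and $\sum_j\beta_j=\mathfrak f$ by additivity.

For fixed $i$, the set $\{j\mid\beta_j(i)=1\}$ thus has $\mathfrak f(i)$ elements, while $\{j\mid\alpha_j(i)=1\}$ consists of the $\mathfrak f(i)$ largest elements of $\{1,\dots,d\}$. Hence
$$\sum_j j\,\beta_j(i)\le\sum_j j\,\alpha_j(i),$$
with equality only if the two sets coincide. When we sum over $i$, both sides become $\sum_j j\,|\alpha_j|$. So equality holds for every $i$, and $\beta_j=\alpha_j$ for every $j$.

The quotients $Q^j/Q^{j-1}$ are free over $W$. By 1.1.3, the images of the $Q^j$ therefore filter $M/pM$ with successive quotients $\bar E_{\alpha_j}$. Now 1.2.4 gives (c). ∎

**1.3.2.** *Remark.* — Condition (a) is equivalent to the condition that $(M_i,F^m)$ has Newton slopes $|\alpha_1|,\dots,|\alpha_d|$, which is the definition of $\mu$-ordinariness in [12], 1.3.3. Indeed, these slopes are integers, so by the Dieudonné-Manin theorem [10] the latter condition means that $M_i[1/p]$ has a basis with $F^mv_j=p^{|\alpha_j|}v_j$. The assignment $e_{i,j}\mapsto v_j$ then extends to an isomorphism as in (a).

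## §2. Polarized Barsotti-Tate groups

### 2.1. The standard objects

**2.1.1.** *Situation.* — Now $p>2$. Passing to factors and applying hermitian Morita equivalence ([7], Chap. I, §9) leaves four basic cases, and the standard object for general $\mathcal O$ is defined through this reduction; see [12], 3.1.2 and 3.2.3. On the underlying objects the reduction is given by idempotents of $\mathcal O$, so it preserves $\mathcal O$-linear isogenies and isomorphisms.

In Case AL we have $\mathcal O=\mathcal O_1\times\mathcal O_1$, and $*$ exchanges the factors. Then $\underline X$ is the product of a BT with $\mathcal O_1$-structure and its dual, with the canonical polarization. The theorem follows by applying 1.3.1 to the first factor. In the other three cases $\mathcal O=W(\mathbb F_{p^m})$:

- *Case C:* $*=\mathrm{id}$ and $\epsilon=-1$.
- *Case D:* $*=\mathrm{id}$ and $\epsilon=+1$.
- *Case AU:* $*$ has order $2$ and $\epsilon=+1$.

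Put $\bar\imath=i\circ *$. The triple $\underline X$ corresponds to a *polarized lattice*. This is a lattice $M$ with a perfect $\epsilon$-symmetric $W$-bilinear form $\phi$ such that $\phi(M_i,M_{i'})=0$ for $i'\ne\bar\imath$, and
$$\phi(Fx,Fy)=p\,\sigma\big(\phi(x,y)\big).\tag{2.1.1.1}$$
Taking determinants gives $\mathfrak f(i)+\mathfrak f(\bar\imath)=d$. In Cases C and D we therefore have $d=2q$, and $\mathfrak f$ is constant with value $q$. In Case D the type includes the function $\delta\colon\mathcal I\to\mathbb Z/2\mathbb Z$ given by
$$\delta(i)=1+\dim_k\big(\operatorname{Ker}(F\mid M_i/pM_i)\cap\operatorname{Ker}(V\mid M_i/pM_i)\big).$$
This differs from the function in [12], 3.1.5 by the constant $q-1$. With our normalization, the object labelled by $\delta$ in [12], 3.2.3 has invariant $\delta$ for every $q$.

**2.1.2.** In Cases C and AU the standard object is $M^{\rm ord}(d,\mathfrak f)$, with the form that pairs $e_{i,j}$ only with $e_{\bar\imath,d+1-j}$. The value is $1$, except that in Case C it is $-1$ for $j>q$. The proof will show that any other polarization of this lattice gives an isomorphic object.

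In Case D, let $M(\delta)$ have a basis of isotropic vectors $e_{i,1},e_{i,2}$ with $\phi(e_{i,1},e_{i,2})=1$ and
$$\begin{aligned}Fe_{i,1}&=e_{i+1,1},& Fe_{i,2}&=p\,e_{i+1,2}&&\text{if }\delta(i)=1,\\ Fe_{i,2}&=e_{i+1,1},& Fe_{i,1}&=p\,e_{i+1,2}&&\text{if }\delta(i)=0.\end{aligned}\tag{2.1.2.1}$$
Modulo $p$, the kernel of $V$ in degree $i$ is spanned by $e_{i,1}$. The kernel of $F$ is spanned by $e_{i,2}$ if $\delta(i)=1$, and by $e_{i,1}$ if $\delta(i)=0$. So $M(\delta)$ has invariant $\delta$.

The standard object is the orthogonal sum of $M(\delta)$ and $q-1$ copies of $E_0\oplus E_1$. Here $0$ and $1$ denote the constant functions, and $E_0$ and $E_1$ are isotropic and dual to each other.

### 2.2. Block decompositions

**2.2.1.** *Definition.* — A *block decomposition* of a polarized lattice is a decomposition $M=\bigoplus_{s\in S}B_s$ into nonzero $W$-submodules, each contained in some $M_i$, such that for every $s$:

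1. $FB_s=p^{\gamma(s)}B_{s+1}$ for some $\gamma(s)\in\{0,1\}$ and some index, denoted $s+1$;
2. there is an index $\bar s\ne s$ such that $B_s$ is orthogonal to $B_t$ for all $t\ne\bar s$.

Then $s\mapsto s+1$ is a permutation, $s\mapsto\bar s$ is an involution, and $\phi$ puts $B_s$ and $B_{\bar s}$ in perfect duality. The *shape* of the decomposition consists of the set $S$, its map to $\mathcal I$, these two permutations, the function $\gamma$, and the ranks of the blocks.

**2.2.2. Proposition.** — *Polarized lattices that have block decompositions of the same shape are isomorphic.*

*Proof.* For one $s$ in each pair $\{s,\bar s\}$, choose a $W$-linear isomorphism between the corresponding blocks of the two lattices, and take its contragredient at $\bar s$. This reduces us to a single $W$-module $M$, with one form and one set of blocks, carrying two Frobenius maps $F$ and $F'$.

Define a $\sigma$-linear bijection $\theta$ of $M$ by $\theta=p^{-\gamma(s)}F$ on $B_s$. Define $\theta'$ from $F'$ in the same way. By (2.1.1.1),
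$$\phi(\theta B_s,\theta B_{\bar s})=p^{1-\gamma(s)-\gamma(\bar s)}W.$$
Any two blocks are either orthogonal or in perfect duality, so $\gamma(s)+\gamma(\bar s)=1$. It follows that $\phi(\theta x,\theta y)=\sigma(\phi(x,y))$ for all $x,y$, and likewise for $\theta'$. Hence $h=\theta'\theta^{-1}$ is a $W$-point of the group scheme
$$H\cong\prod_{\{s,\bar s\}}\mathrm{GL}(B_s)$$
of isometries of $M$ that preserve every block.

By (L) for the general linear group, $M=\Lambda\otimes_{\mathbb Z_p}W$, where $\Lambda$ is the set of fixed points of $\theta$. The form $\phi$ takes values in $\mathbb Z_p$ on $\Lambda$. The $W$-algebra spanned by the projectors onto the blocks is stable under conjugation by $\theta$. For the same reason it therefore equals $R\otimes W$ for a subalgebra $R\subset\operatorname{End}(\Lambda)$. Thus $H$ descends to the $\mathbb Z_p$-group scheme of $R$-linear isometries of $\Lambda$. This group scheme is smooth with connected fibres, because $H$ is, and $\sigma$ acts on its $W$-points as conjugation by $\theta$.

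By (L) we can write $h=g^{-1}\theta g\theta^{-1}$ with $g\in H(W)$. Then $g\theta'=\theta g$. Since $g$ preserves the blocks, it is $\mathcal O$-linear and satisfies $gF'=Fg$. So $g$ is the required isomorphism. ∎

### 2.3. Proof of the theorem

**2.3.1.** Let $M$ be a polarized lattice that satisfies (a) or (b) of 0.2, with no condition on polarizations. We show that $M$ has a block decomposition whose shape depends only on its type. This applies in particular to the standard object itself, so (c) will follow from 2.2.2. The converse implications are trivial.

**2.3.2.** *Cases C and AU.* By 1.3.1 we may identify the underlying lattice with $\bigoplus_jE_{\alpha_j}$. For each integer $a$ that occurs among the $|\alpha_j|$, let $B_{i,a}$ be the span of the $e_{i,j}$ with $|\alpha_j|=a$. Comparable functions with the same sum are equal. Hence condition (1) of 2.2.1 holds with $(i,a)+1=(i+1,a)$ and $\gamma(i,a)=\alpha_j(i)$.

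By (2.1.1.1), the element $c=\phi(e_{i,j},e_{\bar\imath,l})$ satisfies
$$p^{|\alpha_j|+|\alpha_l|}\,c=p^m\sigma^m(c).$$
So $c=0$ unless $|\alpha_j|+|\alpha_l|=m$. This gives condition (2) with $\overline{(i,a)}=(\bar\imath,m-a)$. This index differs from $(i,a)$, because $\bar\imath\ne i$ in Case AU and $a\in\{0,m\}$ in Case C. The shape depends only on $(d,\mathfrak f)$.

**2.3.3.** *Case D.* Take the canonical decomposition
$$M=M^{\text{ét}}\oplus M^{\rm mult}\oplus M^{\rm ll}$$
into étale, multiplicative and local-local parts. Here $F$ is bijective on the first summand, $V$ is bijective on the second, and both are topologically nilpotent on the third. The first two summands are isotropic and dual to each other, and the third is the orthogonal complement of their sum.

Let $t$ be the height of $M^{\text{ét}}$. Then $mt$ is the $p$-rank, which is determined both by the isogeny class and by the $p$-kernel. Comparison with the standard object gives $t\ge q-1$, and this is all that we use of (a) or (b).

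Take the nonzero $M_i^{\text{ét}}$ and $M_i^{\rm mult}$ as blocks, with $\gamma=0$ and $\gamma=1$ respectively. If $t=q$, these exhaust $M$, and $\delta$ is the constant function $1$.

Suppose $t=q-1$. Then $M_i^{\rm ll}$ has rank $2$ and carries a perfect symmetric form. Since $p>2$ and all units of $W$ are squares, it is a hyperbolic plane, and its isotropic vectors form two complementary lines. By (2.1.1.1), $F$ maps one of the two lines of $M_i^{\rm ll}$ onto one of the lines of $M^{\rm ll}_{i+1}$, which we call $B_{i+1,1}$. It maps the other onto $pB_{i+1,2}$, where $B_{i+1,2}$ is the remaining line. Adding all these lines to our blocks, with $\overline{(i,1)}=(i,2)$, gives a block decomposition of $M$.

On generators of the lines, $F$ is given up to unit factors by (2.1.2.1) for some function $\delta'$. The computation in 2.1.2 shows that $\delta'=\delta$. This function is not constantly $1$, for otherwise $F$ would be bijective on $\bigoplus_iB_{i,1}\subset M^{\rm ll}$.

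Thus $\delta$ decides whether $t=q$ or $t=q-1$, and in both cases $(q,\delta)$ determines the shape. This proves the theorem. ∎

**2.3.4.** *Remarks.* — (i) We have stated (a) and (b) as in the introduction of [12]. In the body of that paper, (b) is expressed by a Weyl group coset. This is the label of the isomorphism class of $\underline X^{\rm ord}[p]$ in the classification of [11].

Condition (a) is expressed there by asking that the Newton point be the Galois average of a dominant cocharacter of type $\mathfrak f$, as it is for the standard object. Our proof also covers this hypothesis. In Cases C and AU it says that $(M_i,F^m)$ has slopes $|\alpha_j|$, so 1.3.2 applies. In Case D such a cocharacter has weights $(1,\dots,1,x_i,1-x_i,0,\dots,0)$ in degree $i$. The Galois group permutes the degrees and can only exchange the two middle weights. So the average has at least $q-1$ zero slopes, which is the inequality $t\ge q-1$ used in 2.3.3.

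(ii) Outside Case D, and in Case D when $\delta$ is constantly $1$, the lattice underlying the standard object is $M^{\rm ord}(d,\mathfrak f)$. Since (a) and (b) may be tested without polarizations, $\underline X$ is then ordinary if and only if $(X,\iota)$ is. This is the final assertion of [12], Theorem 3.2.7.

## References

[1] S. Bijakowski and V. Hernandez, *Groupes $p$-divisibles avec condition de Pappas-Rapoport et invariants de Hasse*, arXiv:1611.10110.

[2] J.-M. Fontaine, *Groupes $p$-divisibles sur les corps locaux*, Astérisque **47–48** (1977).

[3] J.-M. Fontaine and G. Laffaille, *Construction de représentations $p$-adiques*, Ann. Sci. École Norm. Sup. (4) **15** (1982), 547–608.

[4] U. Görtz, T. Haines, R. Kottwitz and D. Reuman, *Affine Deligne-Lusztig varieties in affine flag varieties*, Compos. Math. **146** (2010), 1339–1382.

[5] X. He and S. Nie, *On the $\mu$-ordinary locus of a Shimura variety*, arXiv:1705.08846.

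[6] N. Katz, *Slope filtration of $F$-crystals*, Astérisque **63** (1979), 113–163.

[7] M.-A. Knus, *Quadratic and hermitian forms over rings*, Grundlehren **294**, Springer, 1991.

[8] R. Kottwitz, *On the Hodge-Newton decomposition for split groups*, Int. Math. Res. Not. (2003), no. 26, 1433–1447.

[9] S. Lang, *Algebraic groups over finite fields*, Amer. J. Math. **78** (1956), 555–563.

[10] Yu. Manin, *The theory of commutative formal groups over fields of finite characteristic*, Russian Math. Surveys **18** (1963), 1–83.

[11] B. Moonen, *Group schemes with additional structures and Weyl group cosets*, in: Moduli of Abelian Varieties, Progr. Math. **195**, Birkhäuser, 2001, 255–298.

[12] B. Moonen, *Serre-Tate theory for moduli spaces of PEL type*, Ann. Sci. École Norm. Sup. (4) **37** (2004), 223–269. Our references follow the numbering of arXiv:math/0203288.

[13] S. Nie, *Fundamental elements of an affine Weyl group*, arXiv:1310.2229.

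[14] F. Oort, *Minimal $p$-divisible groups*, Ann. of Math. **161** (2005), 1021–1036.

[15] M. Rapoport and M. Richartz, *On the classification and specialization of $F$-isocrystals with additional structure*, Compos. Math. **103** (1996), 153–181.

[16] H. Ryser, *Combinatorial properties of matrices of zeros and ones*, Canad. J. Math. **9** (1957), 371–377.

[17] A. Shankar and R. Zhou, *Serre-Tate theory for Shimura varieties of Hodge type*, arXiv:1612.06456.

[18] D. Wortmann, *The $\mu$-ordinary locus for Shimura varieties of Hodge type*, arXiv:1310.6444.
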